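\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem}

\title{The Power of a Spare Colour: Extending Precoloured Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christiansen~\cite{Chr} proved a local version of Vizing's Theorem by shifting a long sequence of chains while controlling where each colour may appear. We study the problem of extending a precoloured set of edges to a proper edge-colouring, and carry Christiansen's potential argument over to our distance-$4$ result for simple graphs.

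First, we show that in every multigraph $G$, every precolouring of edges at pairwise distance at least $2$ extends to a $(\chi'(G)+1)$-edge-colouring. Neither the distance nor the number of colours can be lowered. This settles the weak form of a conjecture of Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni~\cite{EGHKPS}, which they derived from the List Colouring Conjecture. It also proves their full conjecture for every multigraph that does not attain Vizing's bound $\Delta+\mu$.

Then, we remove the extra colour in two further cases. We show that $\Delta+\mu$ colours suffice for every precoloured induced matching if $\mu\ge2$. For simple graphs, $\Delta+1$ colours suffice if differently coloured edges are at distance at least $4$, where Gir\~ao and Kang~\cite{GK} needed distance $9$.

Finally, Cs\'oka, Lippner and Pikhurko~\cite{CLP} conjectured that $d+1$ colours suffice to extend $d$ precoloured pendant edges in a graph where all degrees but one are at most $d$, and they proved a bound of $d+O(\sqrt d)$. We do not settle this conjecture, but we show that $d+3$ colours suffice.
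\end{abstract}

\section{Introduction \& Related work}

Let $G$ be a multigraph with maximum degree $\Delta$ and maximum multiplicity $\mu$, and let $\chi'(G)$ be the least number of colours in a proper edge-colouring of $G$. Vizing's Theorem~\cite{Viz} says that $\chi'(G)\le\Delta+\mu$. In the \emph{precolouring extension problem}, some edges come with a prescribed colour, and the task is to colour the remaining ones. The problem contains the completion of partial Latin squares, and an early treatment for general graphs is due to Marcotte and Seymour~\cite{MS}.

The standard proof of Vizing's Theorem breaks down here. It colours one edge at a time by recolouring a fan and a bichromatic path, and this path may run into a precoloured edge. Christiansen~\cite{Chr} met a similar obstacle when proving that every edge $uv$ of a simple graph can be given a colour no larger than $\max\{d(u),d(v)\}+1$. In that problem each colour is allowed only on edges touching a certain set of vertices. Christiansen stops a chain where it would break this rule and starts a new chain there, and a potential that counts available colours shows that the process ends. The same paper builds chains that avoid a given set of vertices by showing that more vertices are reachable than forbidden. These are instances of the \emph{multi-step Vizing chains} of Bernshteyn~\cite{Ber}, which go back to Greb\'\i k and Pikhurko~\cite{GP}. We apply the potential argument in the proof of Theorem~\ref{thm:four}. We consider two kinds of precolourings.

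\paragraph{Precoloured matchings}
The \emph{distance} between two edges is the length of a shortest path from an endpoint of one to an endpoint of the other. A \emph{distance-$t$ matching} is a set of edges at pairwise distance at least $t$. An \emph{induced matching} is a distance-$2$ matching in which no edge has a parallel copy, so the two notions agree in simple graphs.

A theorem of Albertson~\cite{Alb} implies that a precoloured distance-$3$ matching extends with $\chi'(G)+1$ colours. Albertson and Moore~\cite{AM} conjectured that $\Delta+1$ colours suffice at this distance in every simple graph. Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni proposed a stronger statement.

\begin{conjecture}[\cite{EGHKPS}]\label{conj:main}
Every precolouring of a distance-$2$ matching with colours from $\{1,\dots,\Delta+\mu\}$ extends to a proper $(\Delta+\mu)$-edge-colouring.
\end{conjecture}

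They proved it for bipartite multigraphs, for subcubic multigraphs and for planar graphs with $\Delta\ge12$. They also singled out a \emph{weak form}, with $\Delta+\mu+1$ colours, and noted that it would follow from the List Colouring Conjecture. To our knowledge the weak form has remained open, even for simple graphs.

With exactly $\Delta+\mu$ colours, Berge and Fournier~\cite{BF} showed that a matching extends if all its edges have the same colour. For arbitrary colours, Gir\~ao and Kang~\cite{GK} showed that distance $9$ suffices. Cao, Chen, Jing, Qi and Shan~\cite{CCJQS} lowered this to $3$ for $\mu\ge2$, using the Goldberg--Seymour Theorem~\cite{CJZ}.

\paragraph{Few precoloured edges}
One may also bound the number of precoloured edges and drop the distance condition. In their work on measurable edge-colourings, Cs\'oka, Lippner and Pikhurko~\cite{CLP} considered simple graphs in which all degrees are at most $d$, apart from at most one vertex of degree $d+1$, and in which at most $d$ pendant edges are precoloured. They conjectured that the precolouring always extends with $d+1$ colours, and proved that $d+O(\sqrt d)$ colours suffice. We are not aware of a better bound.

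\subsection{Results}

Our main result settles the weak form of Conjecture~\ref{conj:main}. Here $[k]=\{1,\dots,k\}$.

\begin{theorem}\label{thm:spare}
Let $G$ be a multigraph and let $k\ge\chi'(G)$. Every precolouring of a distance-$2$ matching with colours from $[k+1]$ extends to a proper $(k+1)$-edge-colouring of $G$.
\end{theorem}

Two examples from~\cite{EGHKPS} show that this is best possible. There are trees with a precoloured distance-$2$ matching that does not extend with $\chi'$ colours. There are also graphs with a precoloured matching that does not extend with $\Delta+1$ colours~\cite[Section 2]{EGHKPS}, and one checks directly that these graphs have $\chi'=\Delta$. Taking $k=\Delta+\mu$ and $k=\Delta+\mu-1$ gives the following.

\begin{corollary}\label{cor:weak}
The weak form of Conjecture~\ref{conj:main} holds for all multigraphs. Conjecture~\ref{conj:main} itself holds for all multigraphs with $\chi'(G)<\Delta+\mu$.
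\end{corollary}

In particular, the conjecture holds for all simple graphs with $\chi'=\Delta$. These include the planar graphs with $\Delta\ge7$~\cite{SZ}. Next we turn to graphs that may attain Vizing's bound.

\begin{theorem}\label{thm:multi}
Let $G$ be a multigraph with $\mu\ge2$. Every precolouring of an induced matching with colours from $[\Delta+\mu]$ extends to a proper $(\Delta+\mu)$-edge-colouring of $G$.
\end{theorem}

\begin{theorem}\label{thm:four}
Let $G$ be a simple graph with a matching precoloured from $[\Delta+1]$, such that any two edges with different colours are at distance at least $4$. Then the precolouring extends to a proper $(\Delta+1)$-edge-colouring of $G$.
\end{theorem}

For simple graphs, Theorem~\ref{thm:four} contains the results of both~\cite{BF} and~\cite{GK}. Finally, we replace the error term of Cs\'oka, Lippner and Pikhurko by a constant.

\begin{theorem}\label{thm:clp}
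Let $d\ge1$, and let $G$ be a simple graph in which all degrees are at most $d$, apart from at most one vertex of degree $d+1$. Every proper precolouring of at most $d$ pendant edges with colours from $[d+3]$ extends to a proper $(d+3)$-edge-colouring of $G$.
\end{theorem}

By cutting each precoloured edge into two pendant edges, it follows that in a simple graph any proper precolouring of at most $\Delta/2$ edges extends with $\Delta+3$ colours.

We do not prove Conjecture~\ref{conj:main} in full. Our results leave out simple graphs with $\chi'=\Delta+1$, where Theorem~\ref{thm:four} misses the conjecture of Albertson and Moore by one in the distance. They also leave out multigraphs with $\chi'=\Delta+\mu$ in which a precoloured edge has a parallel copy. Theorem~\ref{thm:clp} uses two colours more than conjectured.

\subsection{High-level overview}

Delete the precoloured matching and let $S$ be the set of its endpoints. Each $s\in S$ now has one colour $c(s)$ that must not appear at $s$. At distance $2$, the set $S$ is essentially independent.

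Suppose we have a proper colouring and an unused colour $\omega$. At distance $3$, one can give the colour $\omega$ to every offending edge, as in~\cite{Alb}. At distance $2$ this fails, because many offending edges may meet at a vertex outside $S$. We instead shift a whole path in the colours $c(s)$ and $\omega$. As in the strictly local chains of~\cite{Chr}, we allow $\omega$ only on edges that touch a given set, namely the part of $S$ that has already been treated. We let this set grow by one prescribed colour at a time. Every path then alternates between $S$ and its complement, as in the usual proof of K\H{o}nig's Theorem, and it re-enters $S$ only at vertices whose prescribed colours it cannot disturb.

If $\mu\ge2$ and there is no unused colour, the Goldberg--Seymour Theorem gives a very dense set of vertices. Recolouring such sets from the inside is an idea of~\cite{CCJQS}. We show that a dense set can be coloured whatever the colours on the edges leaving it, so it can be removed by induction.

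For simple graphs we use a potential in the style of~\cite{Chr}. It counts the vertices in or next to $S$ at which the nearby prescribed colour is available. Uncolouring an offending edge raises the potential by $2$. We recolour the edge with a Vizing chain, whose far end may create a new offending edge. However, the far end costs at most $1$, so the sequence of chains must stop.

For pendant edges, we first build the classes of the colours that are prescribed more than once. Each edge added to such a class pushes an uncoloured edge onto some vertex. If that vertex has no room, we pass the surplus along a bichromatic path of length two. As with the family-avoiding chains of~\cite{Chr}, there are more such paths than forbidden targets.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and lists the results we use, and Section~\ref{sec:confined} introduces confined colourings. Theorems~\ref{thm:spare}, \ref{thm:multi}, \ref{thm:four} and~\ref{thm:clp} are proved in Sections~\ref{sec:app1}, \ref{sec:app2}, \ref{sec:app3} and~\ref{sec:app4}, respectively.

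\section{Preliminaries \& Notation}\label{sec:prelim}

Multigraphs are finite and have no loops. We write $d_H(v)$ for the degree of $v$ in $H$, and $e_H(U)$ for the number of edges of $H$ with both ends in $U$. All colourings are proper edge-colourings, possibly partial. An \emph{$\alpha$-edge} is an edge of colour $\alpha$. A colour of the palette is \emph{available} at $v$ if no edge at $v$ has it, and $A(v)$ is the set of colours available at $v$.

A set $U$ of vertices is \emph{$r$-overfull} in $H$ if $|U|\ge3$ is odd and $2e_H(U)>r(|U|-1)$. Besides Vizing's Theorem, we use the following two results.

\begin{theorem}[Goldberg--Seymour Theorem, proved in~\cite{CJZ}]\label{thm:GS}
A multigraph with maximum degree at most $r-1$ and no $r$-overfull set is $r$-edge-colourable.
\end{theorem}

\begin{theorem}[A consequence of Dirac's Theorem~\cite{Dir}]\label{thm:Dirac}
If $N$ is even, then a simple graph with $N$ vertices and minimum degree at least $N/2$ has a perfect matching.
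\end{theorem}

\subsection{Chains and shifts}

The edges coloured $\alpha$ or $\beta$ form disjoint paths and even cycles. If $\alpha$ or $\beta$ is available at $v$, then the component containing $v$ is a path starting at $v$, possibly of length $0$. We call it the \emph{$(\alpha,\beta)$-path at $v$}. To \emph{shift} the path is to exchange $\alpha$ and $\beta$ on it. This keeps the colouring proper. It changes the available colours only at the two ends of the path, and only with regard to $\alpha$ and $\beta$.

In a simple graph, a \emph{fan} with centre $t$ is a sequence of distinct edges $tw_1,\dots,tw_p$ such that $tw_1$ is uncoloured and, for $l<p$, the colour $\alpha_l$ of $tw_{l+1}$ is available at $w_l$. Let $\gamma\in A(t)\cap A(w_p)$. To \emph{complete the fan with $\gamma$} is to give $tw_l$ the colour $\alpha_l$ for all $l<p$, and to give $tw_p$ the colour $\gamma$. The result is proper and has one more coloured edge.

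\section{Confined colourings}\label{sec:confined}

In this section $H$ is a multigraph, $S$ is an independent set in $H$, the palette is $[k+1]$, and $\omega=k+1$.

\begin{definition}
Let $X\subseteq S$. A colouring of $H$ is \emph{$X$-confined} if every $\omega$-edge has an endpoint in $X$.
\end{definition}

\begin{observation}\label{obs:path}
Consider an $X$-confined colouring, a vertex $s\in S\setminus X$ and a colour $\alpha\in[k]$. Then $\omega\in A(s)$. If $s=v_0,v_1,\dots,v_\ell$ is the $(\alpha,\omega)$-path at $s$, then $v_i\notin S$ for odd $i$, and $v_i\in X$ for even $i\ge2$.
\end{observation}

\begin{proof}
An $\omega$-edge at $s$ would join $s$ to $X$, but $S$ is independent. So $\omega\in A(s)$, and $v_iv_{i+1}$ has colour $\alpha$ for even $i$ and colour $\omega$ for odd $i$. If $i$ is even and $v_i\in S$, then $v_{i+1}\notin S$ by independence. The $\omega$-edge $v_{i+1}v_{i+2}$, if it exists, has an endpoint in $X$, and this must be $v_{i+2}$. The statement follows by induction on $i$.
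\end{proof}

The next lemma shows that any colour can be made available at each vertex of $S$, at the price of a single other colour at that vertex.

\begin{lemma}\label{lma:spare}
Let $\varphi_0$ be a colouring of all edges of $H$ that does not use $\omega$, and let $A_0(v)\subseteq[k+1]$ be its sets of available colours. For every $c:S\to[k+1]$ there is a $(k+1)$-edge-colouring of $H$ such that the following holds for all $s\in S$.
\begin{enumerate}[(a)]
\item If $c(s)\in A_0(s)$, then $A(s)=A_0(s)$.
\item If $c(s)\notin A_0(s)$, then $A(s)=(A_0(s)\setminus\{\gamma\})\cup\{c(s)\}$ for some $\gamma\in A_0(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_\alpha=\{s\in S:c(s)\le\alpha\}$. We start from $\varphi_0$ and run stages $\alpha=1,\dots,k$, keeping the colouring $X_\alpha$-confined after stage $\alpha$. Note that $\varphi_0$ is $X_0$-confined.

In stage $\alpha$ we take the $(\alpha,\omega)$-path at every $s$ with $c(s)=\alpha$. By Observation~\ref{obs:path} with $X=X_{\alpha-1}$, this path contains no other vertex of $S\setminus X_{\alpha-1}$. Hence these paths are distinct components of the $(\alpha,\omega)$-subgraph, and we shift all of them. Each new $\omega$-edge has the form $v_iv_{i+1}$ with $i$ even, so it has an endpoint in $X_\alpha$. Thus the new colouring is $X_\alpha$-confined.

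Now fix $s\in S$. By Observation~\ref{obs:path}, the vertex $s$ lies on a shifted path in a stage $\alpha\ne c(s)$ only if $\alpha>c(s)$ and $s$ is incident to an $\omega$-edge at that time. In particular, nothing changes at $s$ before stage $c(s)$, and nothing changes at all if $c(s)=\omega$.

Suppose $c(s)\in A_0(s)\cap[k]$. Then the path at $s$ in stage $c(s)$ has length $0$, and $s$ never receives an $\omega$-edge. This proves (a).

Suppose $c(s)\notin A_0(s)$. Then stage $c(s)$ replaces $\omega$ by $c(s)$ in $A(s)$. If $s$ is never again the end of a shifted path, then (b) holds with $\gamma=\omega$. Otherwise, let $\alpha>c(s)$ be the first later stage in which it is. The path ends in the $\omega$-edge at $s$, so $\alpha$ is available at $s$, and hence $\alpha\in A_0(s)$. The shift replaces $\alpha$ by $\omega$ in $A(s)$. From then on $s$ has no $\omega$-edge and lies on no shifted path, so (b) holds with $\gamma=\alpha$.
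\end{proof}

\section{Application 1: One spare colour at distance two}\label{sec:app1}

For an induced matching, Theorem~\ref{thm:spare} is immediate from Lemma~\ref{lma:spare}. In general we must also colour the parallel copies of the precoloured edges, and for this we use the exact form of (a) and (b).

\begin{restated}[Theorem~\ref{thm:spare}]
Let $G$ be a multigraph and let $k\ge\chi'(G)$. Every precolouring of a distance-$2$ matching with colours from $[k+1]$ extends to a proper $(k+1)$-edge-colouring of $G$.
\end{restated}

\begin{proof}
Let $M$ be the matching and $S$ the set of its endpoints. For $s\in S$, let $c(s)$ be the prescribed colour of the edge of $M$ at $s$. Every edge with both ends in $S$ belongs to $M$ or is parallel to an edge of $M$. Delete all these edges to obtain $H$, in which $S$ is independent. Take a $k$-edge-colouring of $G$, let $\varphi_0$ be its restriction to $H$, and apply Lemma~\ref{lma:spare}.

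Consider an edge $ss'\in M$ with prescribed colour $\kappa$, and let $m$ be the number of edges of $G$ between $s$ and $s'$. It suffices to find $m$ colours, one of which is $\kappa$, that are available at both $s$ and $s'$. Let $B$ consist of $\omega$ and the $m$ colours that these edges had in the colouring of $G$. Then $|B|=m+1$ and $B\subseteq A_0(s)\cap A_0(s')$.

If $\kappa\in B$, then by (a) all of $B$ is still available at both vertices. If $\kappa\notin B$, then by (a) and (b) each of $s$ and $s'$ has lost at most one colour of $B$, and $\kappa$ is available at both. This leaves at least $(m+1)-2+1=m$ common colours, including $\kappa$.
\end{proof}

\section{Application 2: Induced matchings in multigraphs}\label{sec:app2}

We first show that an overfull multigraph can be coloured whatever is attached to it. In the lemma, $\Delta$ and $\mu$ are only upper bounds.

\begin{lemma}\label{lma:dense}
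Let $\mu\ge2$ and $k=\Delta+\mu$. Let $J$ be a multigraph with multiplicities at most $\mu$ whose vertex set $V$ is $(k-1)$-overfull. Suppose each $v\in V$ has a set $F(v)\subseteq[k]$ with $d_J(v)+|F(v)|\le\Delta$. Then $J$ has a $k$-edge-colouring with $F(v)\subseteq A(v)$ for all $v$.
\end{lemma}

\begin{proof}
Put $n=|V|$, $\delta(v)=\Delta-d_J(v)$, $\delta=\sum_v\delta(v)$ and $b=(\mu-1)(n-1)+2$. Since $n$ is odd, we have $2e_J(V)\ge(k-1)(n-1)+2$. As $\delta=\Delta n-2e_J(V)$, this gives
\begin{equation}\label{eq:b}
\Delta-\delta\ge b .
\end{equation}
Write $\Delta=\mu(n-1)+a$. All degrees are at most $\mu(n-1)$, so $\delta\ge na$. On the other hand, \eqref{eq:b} says that $\delta\le n-3+a$. Together these rule out $a\ge1$. Hence
\begin{equation}\label{eq:small}
\Delta\le\mu(n-1)\qquad\text{and}\qquad\delta\le n-3 .
\end{equation}

Let $C=\bigcup_vF(v)$ and $h=|C|$. For $\alpha\in C$, let $F_\alpha=\{v:\alpha\in F(v)\}$. Then $h\le\sum_\alpha|F_\alpha|\le\delta$. For each $\alpha\in C$ with $|F_\alpha|$ even, choose a vertex $u_\alpha\notin F_\alpha$, using different vertices for different colours. This can be done greedily, since each choice excludes at most $\delta<n$ vertices. Let $Y_\alpha=F_\alpha\cup\{u_\alpha\}$ for these colours, and $Y_\alpha=F_\alpha$ for the others. Then $n-|Y_\alpha|$ is even, and it is positive by~\eqref{eq:small}.

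\begin{claim}
There are pairwise edge-disjoint matchings $M_\alpha$, $\alpha\in C$, such that $M_\alpha$ is a perfect matching of $J-Y_\alpha$.
\end{claim}

\begin{proof}
We choose them one at a time. Fix $\alpha$ and $v\notin Y_\alpha$, and put $y=|Y_\alpha|$ and $N=n-y$. If an earlier matching $M_\gamma$ covers $v$, then $\gamma\in F(u)$ for some $u\ne v$. The sets $F(u)$ with $u\neq v$ have total size at most $\delta-\delta(v)$, and $\alpha$ accounts for $|F_\alpha|$ of this. So at most $\delta-\delta(v)-|F_\alpha|$ earlier matchings cover $v$. By~\eqref{eq:b}, the number of unused edges at $v$ is at least
\[
\Delta-\delta+|F_\alpha|\ge b+y-1 .
\]
At most $\mu y$ of them go to $Y_\alpha$. The number that remain is at least
\[
b+y-1-\mu y=(\mu-1)(N-1)+1>\mu\left(\frac N2-1\right),
\]
where we used $\mu-1\ge\mu/2$. Thus $v$ is joined by unused edges to at least $N/2$ distinct vertices outside $Y_\alpha$, and Theorem~\ref{thm:Dirac} gives $M_\alpha$.
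\end{proof}

Give $M_\alpha$ the colour $\alpha$. Let $R$ be the multigraph of the remaining edges, and let $r=k-h$. It suffices to colour $R$ with the $r$ colours outside $C$.

The matching $M_\alpha$ covers $v$ unless $\alpha\in F(v)$ or $v=u_\alpha$. Hence $d_R(v)\le\Delta-h$, except that the at most $h$ vertices $u_\alpha$ may have degree $\Delta-h+1$. In particular, $R$ has maximum degree at most $r-1$. As in the claim, at most $\delta-\delta(v)$ of the matchings cover $v$, so also $d_R(v)\ge\Delta-\delta\ge b$.

By Theorem~\ref{thm:GS}, it remains to rule out an $r$-overfull set $W$ in $R$. Suppose there is one, and put $w=|W|$ and $m=n-w$. Since $2e_R(W)\le\mu w(w-1)$, we have $\mu w>r\ge\Delta+\mu-\delta\ge b+\mu$. Therefore
\[
\mu m<\mu(n-1)-b=n-3 .
\]
As $b\ge n+1$, each vertex outside $W$ sends at least $b-\mu(m-1)>\mu$ edges of $R$ to $W$. So at least $\mu m$ edges leave $W$, and $2e_R(W)\le(\Delta-h)w+h-\mu m$. Subtracting $r(w-1)=(\Delta-h+\mu)(w-1)$, we find
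\[
2e_R(W)-r(w-1)\le\Delta-\mu(w-1)-\mu m=\Delta-\mu(n-1)\le0
\]
by~\eqref{eq:small}. This contradicts the choice of $W$.
\end{proof}

\begin{restated}[Theorem~\ref{thm:multi}]
Let $G$ be a multigraph with $\mu\ge2$. Every precolouring of an induced matching with colours from $[\Delta+\mu]$ extends to a proper $(\Delta+\mu)$-edge-colouring of $G$.
\end{restated}

\begin{proof}
Let $k=\Delta+\mu$, and define $M$, $S$ and $c$ as in Section~\ref{sec:app1}. Since $M$ is induced, $S$ is independent in $G-M$. We show by induction on the number of edges that every spanning subgraph $H$ of $G-M$ has a $k$-edge-colouring with $c(s)\in A(s)$ for all $s\in S$. The theorem is the case $H=G-M$.

Suppose $H$ has no $(k-1)$-overfull set. Since $\Delta\le k-2$, Theorem~\ref{thm:GS} gives a $(k-1)$-edge-colouring of $H$, and Lemma~\ref{lma:spare} finishes the proof.

Otherwise, let $U$ be such a set and let $J=H[U]$. Colour $H-E(J)$ by induction. For $v\in U$, let $F(v)$ consist of the colours now present at $v$, together with $c(v)$ if $v\in S$. Then $d_J(v)+|F(v)|\le d_G(v)\le\Delta$, and Lemma~\ref{lma:dense} colours the edges of $J$ as required.
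\end{proof}

\section{Application 3: Simple graphs without a spare colour}\label{sec:app3}

\begin{restated}[Theorem~\ref{thm:four}]
Let $G$ be a simple graph with a matching precoloured from $[\Delta+1]$, such that any two edges with different colours are at distance at least $4$. Then the precolouring extends to a proper $(\Delta+1)$-edge-colouring of $G$.
\end{restated}

Let $M$ be the matching, let $S$ be the set of its endpoints, and let $H=G-M$. If a vertex $v$ is at distance at most $1$ from an endpoint of an edge of $M$, we call the colour of that edge the \emph{home colour} of $v$. By the distance condition, each vertex has at most one home colour, and two adjacent vertices never have different home colours.

Given a partial $(\Delta+1)$-edge-colouring of $H$, call a vertex \emph{happy} if it has a home colour and this colour is available at it. We want all vertices of $S$ to be happy. Let the potential $\Phi$ be the total number of happy vertices.

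\begin{lemma}\label{lma:potential}
Suppose all edges of $H$ are coloured and $s\in S$ is not happy. Then there is a colouring of all edges of $H$ that either has larger potential, or has the same potential and more happy vertices in $S$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the home colour of $s$, and let $st$ be the $\kappa$-edge at $s$. Then $t$ has home colour $\kappa$, and no neighbour of $t$ has any other home colour. Uncolour $st$. This makes both $s$ and $t$ happy, so $\Phi$ increases by $2$.

\textbf{Construction:} We build a fan with centre $t$ and $w_1=s$. Having found $w_i$, we choose $\alpha_i\in A(w_i)$, and we take $\alpha_i\ne\kappa$ unless $A(w_i)=\{\kappa\}$. We stop if $\alpha_i\in A(t)$, or if $\alpha_i=\alpha_j$ for some $j<i$. Otherwise we let $tw_{i+1}$ be the $\alpha_i$-edge at $t$. The edges found in this way are distinct, so we stop at some index $i$.

Since $\kappa\in A(t)$, no edge of the fan has colour $\kappa$. Completing an initial part of the fan with a colour other than $\kappa$ therefore does not affect who is happy. Completing $tw_1,\dots,tw_p$ with $\kappa$ can affect only $t$ and $w_p$.

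\textbf{Case 1:} $\alpha_i\in A(t)$. We complete the fan with $\alpha_i$. If $\alpha_i\ne\kappa$, then $\Phi$ has increased by $2$ in total. If $\alpha_i=\kappa$, then $A(w_i)=\{\kappa\}$. Vertices of $S$ have degree at most $\Delta-1$ in $H$, and so have two available colours. Hence $w_i\notin S$. We lose at most the two happy vertices $t$ and $w_i$, so $\Phi$ has not decreased in total. Moreover, $s$ has become happy, and since $t$ was not happy at the start, all vertices of $S$ that were happy still are.

\textbf{Case 2:} $\alpha_i=\alpha_j=\alpha$ for some $j<i$. Then $\alpha$ is present at $t$, so $\alpha\ne\kappa$. At most $\Delta-1$ edges at $t$ are coloured, so we can choose $\beta\in A(t)\setminus\{\kappa\}$. Each of $t$, $w_j$ and $w_i$ is an end of its $(\alpha,\beta)$-path. If the path at $w_j$ does not contain $t$, set $p=j$. Otherwise set $p=i$, and note that the path at $w_i$ contains neither $t$ nor $w_j$.

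Shift the path at $w_p$. Now $\beta$ is available at both $t$ and $w_p$, and the colours of the edges at $t$ are unchanged. For $l<p$, the colour $\alpha_l$ is still available at $w_l$, because either $\alpha_l\notin\{\alpha,\beta\}$, or $l=j$ and $w_j$ is not on the shifted path. We complete the fan $tw_1,\dots,tw_p$ with $\beta$.

Neither $\alpha$ nor $\beta$ is a home colour of $w_p$. So the only vertex that can have stopped being happy is the other end of the shifted path, and $\Phi$ has increased by at least $1$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Start from a $(\Delta+1)$-edge-colouring of $H$, which exists by Vizing's Theorem, and apply Lemma~\ref{lma:potential} as long as possible. The pair consisting of $\Phi$ and the number of happy vertices in $S$ increases lexicographically, so the process ends. At that point all of $S$ is happy, and each edge of $M$ can take its prescribed colour.
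\end{proof}

\section{Application 4: Few precoloured pendant edges}\label{sec:app4}

To force a set of pendant edges to receive distinct colours, we merge their degree-one ends into a single vertex. This may create parallel edges, but they cost nothing.

\begin{lemma}\label{lma:apex}
Let $J$ be a multigraph with maximum degree at most $r-1$, and suppose $J-z$ is simple for some vertex $z$. Then $J$ is $r$-edge-colourable.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:GS}, it suffices to show that $2e_J(U)\le ru$ whenever $|U|=u+1\ge3$. If $u\ge r-1$, then $2e_J(U)\le(r-1)(u+1)\le ru$. So let $u<r-1$. If $z\notin U$, then $2e_J(U)\le u(u+1)\le ru$. If $z\in U$, then
\[
2e_J(U)\le2(r-1)+u(u-1)=ru-(u-2)(r-u-1)\le ru .\qedhere
\]
\end{proof}

\begin{restated}[Theorem~\ref{thm:clp}]
Let $d\ge1$, and let $G$ be a simple graph in which all degrees are at most $d$, apart from at most one vertex of degree $d+1$. Every proper precolouring of at most $d$ pendant edges with colours from $[d+3]$ extends to a proper $(d+3)$-edge-colouring of $G$.
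\end{restated}

\begin{proof}
Call the precoloured edges \emph{special}, and let $L\le d$ be their number. For each special edge, fix an end of degree one as its \emph{tip}, and call the other end its \emph{base}. Call a colour \emph{repeated} if it is prescribed on at least two edges. Let $h$ be the number of repeated colours, and put $q=d+2-h$.

We first build a partial colouring that uses only the repeated colours. Let $u(v)$ be the number of uncoloured edges at $v$, and call $v$ \emph{full} if $u(v)=q$. We maintain the following.

\begin{invariant}\label{inv:main}
The partial colouring is proper, every coloured special edge has its prescribed colour, and $u(v)\le q$ for all $v$.
\end{invariant}

\paragraph{The initial colouring}
If there is a vertex of degree $d+1$, set aside an edge $e_0$ at it that is not special. Merge all tips into one vertex. The resulting multigraph has maximum degree at most $d$, so it has a $(d+1)$-edge-colouring by Lemma~\ref{lma:apex}. In this colouring the special edges have distinct colours. For each repeated colour $\alpha$, pick one edge on which $\alpha$ is prescribed, and give the colour $\alpha$ to its whole class. Leave all other edges of $G$ uncoloured.

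Now exactly $h$ special edges are coloured. Apart from $e_0$, the uncoloured edges lie in $d+1-h=q-1$ matchings. So Invariant~\ref{inv:main} holds, and only the two ends of $e_0$ can be full.

\paragraph{The steps}
We treat the repeated colours one at a time. In the stage for $\alpha$, we make one step for each uncoloured special edge $f$ on which $\alpha$ is prescribed. Let $s$ be the base of $f$.
\begin{enumerate}[(1)]
\item If $s$ has no $\alpha$-edge, colour $f$ with $\alpha$ and stop.
\item Otherwise, let $st$ be the $\alpha$-edge at $s$. It is not special, because the precolouring is proper. Uncolour $st$ and colour $f$ with $\alpha$. If $t$ was not full, stop.
\item Otherwise, we now have $u(t)=q+1$. Call an uncoloured edge $ty$ \emph{suitable} if it is not special, and either $y$ has no $\alpha$-edge, or its $\alpha$-edge $yw$ is not special and $w$ is not full. Choose a suitable edge $ty$, uncolour $yw$ if it exists, and colour $ty$ with $\alpha$.
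\end{enumerate}

Provided a suitable edge exists, a step preserves Invariant~\ref{inv:main}. It increases $u$ at no more than one vertex, namely $t$ in (2) or $w$ in (3), and this vertex is left without an $\alpha$-edge. Furthermore, if a vertex has no $\alpha$-edge before a step and has one afterwards, then its value of $u$ has dropped, so it is not full. Let $\Lambda$ be the set of vertices that are full when the stage begins. It follows that between any two steps of the stage,
\begin{equation}\label{eq:full}
\text{every full vertex with an $\alpha$-edge belongs to $\Lambda$.}
\end{equation}

\begin{claim}
A suitable edge always exists in (3).
\end{claim}

\begin{proof}
Let $a_0$ be the number of steps made in earlier stages, and $a_1$ the number of earlier steps in the present stage. Then $|\Lambda|\le a_0+2$, and $t\in\Lambda$ by~\eqref{eq:full}. Since $G$ is simple, the $q+1$ uncoloured edges $ty$ have distinct ends $y$. Such an edge can fail to be suitable for three reasons.
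\begin{itemize}
\item It is special. There are $L-h-a_0-a_1-1$ uncoloured special edges in all.
\item The vertex $y$ is the base of a special $\alpha$-edge. There are $a_1+2$ such edges, including $f$.
\item The vertex $y$ has an $\alpha$-edge $yw$ that is not special, and $w$ is full. Then $w\in\Lambda\setminus\{t\}$ by~\eqref{eq:full}, and $w$ determines $y$. This happens at most $a_0+1$ times.
\end{itemize}
In total, at most $L-h+2\le q$ of the $q+1$ edges are unsuitable.
\end{proof}

\paragraph{The remaining colours}
After the last stage, the uncoloured special edges have distinct prescribed colours, none of them repeated, and there are at most $L-2h\le q$ of them. Take the subgraph of uncoloured edges and merge the tips of these special edges into one vertex. By Invariant~\ref{inv:main}, the result has maximum degree at most $q$. By Lemma~\ref{lma:apex}, it can be coloured with the $q+1=d+3-h$ colours of $[d+3]$ that are not repeated. Its special edges receive distinct colours, so after permuting these $q+1$ colours, each of them has its prescribed colour. Together with the $h$ repeated classes, this is the required colouring of $G$.
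\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} M.~O. Albertson. You can't paint yourself into a corner. \emph{J. Combin. Theory Ser. B} 73 (1998).

\bibitem{AM} M.~O. Albertson and E.~H. Moore. Extending graph colorings using no extra colors. \emph{Discrete Math.} 234 (2001).

\bibitem{BF} C.~Berge and J.-C. Fournier. A short proof for a generalization of Vizing's theorem. \emph{J. Graph Theory} 15 (1991).

\bibitem{Ber} A.~Bernshteyn. A fast distributed algorithm for $(\Delta+1)$-edge-coloring. \emph{J. Combin. Theory Ser. B} 152 (2022).

\bibitem{CCJQS} Y.~Cao, G.~Chen, G.~Jing, X.~Qi and S.~Shan. Precoloring extension of Vizing's Theorem for multigraphs. arXiv:2204.01074.

\bibitem{CJZ} G.~Chen, G.~Jing and W.~Zang. Proof of the Goldberg--Seymour conjecture on edge-colorings of multigraphs. \emph{J. Comb. Optim.} (2025). arXiv:1901.10316.

\bibitem{Chr} A.~B.~G. Christiansen. The power of multi-step Vizing chains. In \emph{Proc. STOC 2023}. arXiv:2210.07363.

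\bibitem{CLP} E.~Cs\'oka, G.~Lippner and O.~Pikhurko. K\H{o}nig's line coloring and Vizing's theorems for graphings. \emph{Forum Math. Sigma} 4 (2016). arXiv:1408.1973.

\bibitem{Dir} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.} (3) 2 (1952).

\bibitem{EGHKPS} K.~Edwards, A.~Gir\~ao, J.~van den Heuvel, R.~J. Kang, G.~J. Puleo and J.-S. Sereni. Extension from precoloured sets of edges. \emph{Electron. J. Combin.} 25(3) (2018), P3.1.

\bibitem{GK} A.~Gir\~ao and R.~J. Kang. A precolouring extension of Vizing's theorem. \emph{J. Graph Theory} 92 (2019). arXiv:1611.09002.

\bibitem{GP} J.~Greb\'\i k and O.~Pikhurko. Measurable versions of Vizing's theorem. \emph{Adv. Math.} 374 (2020).

\bibitem{MS} O.~Marcotte and P.~D. Seymour. Extending an edge-coloring. \emph{J. Graph Theory} 14 (1990).

\bibitem{SZ} D.~P. Sanders and Y.~Zhao. Planar graphs of maximum degree seven are class I. \emph{J. Combin. Theory Ser. B} 83 (2001).

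\bibitem{Viz} V.~G. Vizing. On an estimate of the chromatic class of a $p$-graph. \emph{Diskret. Analiz} 3 (1964).

\end{thebibliography}

\end{document}
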